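\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Shifts of finite type from random substitutions, one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gohlke, Rust and Spindeler that, up to topological conjugacy, primitive random substitutions generate all topologically transitive shifts of finite type.
The substitution uses one word for each allowed transition, and it produces any admissible word as a prefix, gaining one letter with each iteration.
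Neither a decomposition of cycles nor the density of periodic points is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}
A random substitution offers each letter of an alphabet a finite set of replacement words, and every occurrence of the letter makes its own choice.
Godr\`eche and Luck \cite{GL} used such rules to model quasicrystals with disorder, and closely related objects are known in formal language theory as $0L$-systems \cite{RoSa}.
The subshifts that they generate, called \emph{RS-subshifts}, were studied systematically by Rust and Spindeler \cite{RS}, who found the full $2$-shift and the golden mean shift among them and asked about other shifts of finite type (SFTs).

Gohlke, Rust and Spindeler \cite{GRS} gave the answer.
For every irreducible $0$-$1$ matrix $A$, the SFT $X_A$ is equal to the subshift of a primitive random substitution on the same alphabet, and so every topologically transitive SFT is conjugate to a primitive RS-subshift.
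Their substitution either keeps a letter or replaces it by a simple cycle through that letter in the graph of $A$.
They decompose an arbitrary cycle into nested simple cycles, show that the substitution can reassemble it, and pass to all of $X_A$ by the density of periodic points.
Primitivity is then deduced from the same decomposition.
Later work such as \cite{M} quotes this result, and we know of no other proof.

Here we prove the same theorem by a direct induction.
The point is that the language of a substitution is closed under taking subwords, so there is no need to produce a given word exactly.
It is enough to produce it as a prefix, followed by anything at all.
If the prefix built so far ends in $a$ and the next letter should be $b$, we replace this $a$ by a fixed word $ab\cdots a$.
The prefix gains the letter $b$, and the way back to $a$ joins a tail that we ignore.

Two ingredients come from \cite{GRS}: the idea of replacing a letter by itself or by a closed path based at that letter, and the observation that such replacements create no forbidden words.
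What is new is the proof that every admissible word is generated.
It is in the spirit of the classical simulation of a finite automaton by a right-linear grammar \cite{HU}, which also writes a word from left to right, one transition per step.

Sections \ref{SEC:sft} and \ref{SEC:rs} fix the terminology for SFTs and for random substitutions, respectively.
Section \ref{SEC:main} contains the proof, followed by a comparison with the substitution of \cite{GRS} and an example.

\section{Shifts of finite type}\label{SEC:sft}
Our general reference is \cite{LM}.
Let $\mc A$ be a finite non-empty alphabet, let $\mc A^+$ be the set of non-empty finite words over $\mc A$, and let $\sigma$ be the left shift on the product space $\mc A^\Z$.
By an \emph{SFT} we mean a non-empty set $X \subseteq \mc A^\Z$ consisting of all sequences that avoid some finite list of forbidden words.
It is \emph{topologically transitive} if, for all non-empty open $U,V \subseteq X$, we have $\sigma^k(U) \cap V \neq \varnothing$ for some $k \geq 0$.

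\begin{definition}
Let $A$ be a $0$-$1$ matrix with rows and columns indexed by $\mc A$.
A word $a_0 \cdots a_k$ is \emph{admissible} if $A_{a_i a_{i+1}} = 1$ for $0 \leq i < k$; in particular, single letters are admissible.
We set
\[
X_A = \{x \in \mc A^\Z \mid \text{every finite subword of $x$ is admissible}\}.
\]
The matrix $A$ is \emph{irreducible} if, for all $a,b \in \mc A$, some admissible word of length at least two begins with $a$ and ends with $b$.
Equivalently, $(A^k)_{ab} \geq 1$ for some $k \geq 1$ depending on $a$ and $b$.
\end{definition}

The following textbook recoding (compare \cite[Prop.~2.3.9]{LM}) is needed only to pass from Theorem \ref{THM:main} to Corollary \ref{COR:main}.

\begin{prop}\label{PROP:recode}
A topologically transitive SFT $X$ is topologically conjugate to $X_A$ for some irreducible $0$-$1$ matrix $A$.
\end{prop}
\begin{proof}
Choose $m \geq 1$ so that the forbidden words have length at most $m+1$.
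Take the words of length $m$ occurring in $X$ as new letters, and put $A_{uv} = 1$ exactly when some word of length $m+1$ occurring in $X$ has prefix $u$ and suffix $v$.
The map $x \mapsto (x_i \cdots x_{i+m-1})_{i \in \Z}$ is a conjugacy from $X$ onto $X_A$, and every new letter occurs in $X_A$.
Given new letters $u$ and $v$, choose $u'$ with $A_{uu'} = 1$.
Transitivity provides an admissible word from $u'$ to $v$, and placing $u$ in front of it shows that $A$ is irreducible.
\end{proof}

\section{Random substitution subshifts}\label{SEC:rs}
We use the definitions of \cite{GRS}, in which no probabilities are attached to the choices.

\begin{definition}
A \emph{random substitution} $\vartheta$ on $\mc A$ assigns to each letter $a$ a finite non-empty set $\vartheta(a) \subseteq \mc A^+$.
It acts on words and on sets of words by
\[
\vartheta(a_0 \cdots a_k) = \{u_0 \cdots u_k \mid u_i \in \vartheta(a_i) \text{ for all } i\}, \qquad \vartheta(B) = \bigcup_{u \in B} \vartheta(u).
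\]
Its powers are given by $\vartheta^0(a) = \{a\}$ and $\vartheta^{k+1}(a) = \vartheta(\vartheta^k(a))$, and the elements of $\vartheta^k(a)$ are called its \emph{realisations}.
We call $\vartheta$ \emph{primitive} if there is a $k \geq 1$ such that, for all $a,b \in \mc A$, the letter $b$ occurs in some realisation of $\vartheta^k(a)$.
\end{definition}

\begin{definition}
A word is \emph{legal} if it is a subword of a realisation of $\vartheta^k(a)$ for some $k \geq 0$ and $a \in \mc A$.
The \emph{RS-subshift} of $\vartheta$ is
\[
X_\vartheta = \{x \in \mc A^\Z \mid \text{every finite subword of $x$ is legal}\}.
\]
\end{definition}

\section{Main result}\label{SEC:main}
Fix an irreducible $0$-$1$ matrix $A$.
To obtain $X_\vartheta = X_A$, we arrange that the legal words are exactly the admissible ones.
By irreducibility, an admissible word can be extended on the right to an admissible word ending in any prescribed letter.
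Doing so repeatedly justifies the choice in the next definition.

\begin{definition}\label{DEF:detour}
For each admissible two-letter word $ab$, choose an admissible word $r_{ab}$ that begins with $ab$, contains every letter of $\mc A$, and ends with $a$.
The \emph{detour substitution} is
\[
\vartheta \colon a \mapsto \{a\} \cup \{r_{ab} \mid A_{ab} = 1\}.
\]
\end{definition}

\begin{lemma}\label{LEM:prefix}
Every admissible word $a_0 \cdots a_k$ is a prefix of a realisation of $\vartheta^k(a_0)$.
\end{lemma}
\begin{proof}
This is clear for $k = 0$.
For $k \geq 1$, induction gives a realisation $a_0 \cdots a_{k-1} v$ of $\vartheta^{k-1}(a_0)$, with $v$ possibly empty.
Replace the displayed letter $a_{k-1}$ by $r_{a_{k-1} a_k}$, and every other letter by itself.
The result is a realisation of $\vartheta^k(a_0)$ that begins with $a_0 \cdots a_{k-1} a_k$.
\end{proof}

\begin{theorem}\label{THM:main}
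For every irreducible $0$-$1$ matrix $A$ indexed by $\mc A$, the detour substitution $\vartheta$ is a primitive random substitution on $\mc A$ with $X_\vartheta = X_A$.
\end{theorem}
\begin{proof}
Each $\vartheta(a)$ includes at least one word $r_{ab}$, and this word contains every letter, so $\vartheta$ is primitive.
The realisations of $\vartheta(a)$ are admissible and begin and end with $a$, so substituting them for the letters of an admissible word gives an admissible word.
Hence all realisations of $\vartheta^k(a)$ are admissible, and so are all legal words.
Conversely, all admissible words are legal by Lemma \ref{LEM:prefix}.
Thus $X_\vartheta = X_A$.
\end{proof}

\begin{coro}\label{COR:main}
Up to topological conjugacy, every topologically transitive SFT is the RS-subshift of a primitive random substitution.
\end{coro}
\begin{proof}
Apply Theorem \ref{THM:main} to the matrix given by Proposition \ref{PROP:recode}.
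\end{proof}

This completes the proof. The rest of the section relates it to the constructions in \cite{GRS}.

\begin{remark}\label{REM:short}
The argument for $X_\vartheta = X_A$ uses only the following properties of $\vartheta$, for each $a \in \mc A$:
\begin{itemize}
\item $a \in \vartheta(a)$;
\item the realisations of $\vartheta(a)$ are admissible and begin and end with $a$;
\item every admissible word $ab$ is a prefix of a realisation of $\vartheta(a)$.
\end{itemize}
They also imply primitivity.
Indeed, let $n = |\mc A|$.
A shortest admissible word from $a$ to $b$ repeats no letter, so by Lemma \ref{LEM:prefix} the letter $b$ occurs in a realisation of $\vartheta^j(a)$ for some $j < n$, and $\vartheta^j(a) \subseteq \vartheta^n(a)$ by the first property.

We may therefore take $r_{ab}$ to be $a$ followed by a shortest admissible word from $b$ to $a$.
This word traces a simple cycle in the graph of $A$.
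It follows that the cycle-substitution of \cite{GRS}, which offers each letter itself and all simple cycles rooted at it, has the three properties.
So our proof covers that substitution too, and shows that one cycle per outgoing edge is enough.
For the full shift on $n$ letters, this lowers the number of realisations per letter from more than $(n-1)!$ to $n+1$.
\end{remark}

\begin{example}
Consider the four-letter example from \cite{GRS}, whose admissible two-letter words are $00$, $01$, $12$, $13$, $20$, $21$ and $31$.
The shortest detours of Remark \ref{REM:short} give
\[
\vartheta \colon \quad 0 \mapsto \{0, 00, 0120\}, \quad 1 \mapsto \{1, 121, 131\}, \quad 2 \mapsto \{2, 2012, 212\}, \quad 3 \mapsto \{3, 313\}.
\]
The proof of Lemma \ref{LEM:prefix} generates the admissible word $12013$ as follows, where each step changes only the last underlined letter:
\[
\underline{1} \;\to\; \underline{12}1 \;\to\; \underline{120}121 \;\to\; \underline{1201}20121 \;\to\; \underline{12013}120121.
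\]
\end{example}

\subsection{Edge shifts}
Edge shifts need no separate argument.
Let $G$ be a finite strongly connected directed graph with at least one edge, and with multiple edges allowed.
Take the edges as letters, and put $A_{ef} = 1$ exactly when $e$ ends at the vertex where $f$ starts.
Then $A$ is irreducible and $X_A$ is the edge shift of $G$.
By Theorem \ref{THM:main}, this edge shift is equal to the subshift of a primitive random substitution on the set of edges.

\end{document}
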